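\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Them}{Theorem}[section]
\newtheorem{Lem}[Them]{Lemma}
\newtheorem{Prop}[Them]{Proposition}
\newtheorem{Cor}[Them]{Corollary}
\newtheorem{Defi}[Them]{Definition}

\numberwithin{equation}{section}

\newcommand{\RB}{\mathbb{R}}
\newcommand{\FC}{\mathcal{F}}

\title{A short proof of the formula for a canonical system
of basic invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Nakashima and Tsujie found a formula which turns any system of basic
invariants of a finite reflection group into a canonical system.
In this article, we prove their theorem by showing that the formula
is the Gram operator of a linear map, and that the Jacobian of the
basic invariants forces this map to be injective on their span.
The proof needs neither Steinberg's theorem on harmonic polynomials,
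nor the regular representation, nor the prior existence of a
canonical system. It also applies to reducible groups and to
unitary reflection groups.
\end{abstract}

\section{Introduction}

Let $W\subseteq O(V)$ be a finite group generated by reflections of a
Euclidean space $V$ of dimension $n$. We choose orthonormal coordinates
$x_{1},\dots,x_{n}$ on $V$, and put $S=\RB[x_{1},\dots,x_{n}]$ and
$R=S^{W}$. Chevalley \cite{Che} proved that $R$ is a polynomial algebra
on $n$ homogeneous generators. Any such set of generators is a
\emph{system of basic invariants}.

For $f\in S$, we write $f^{\ast}$ for the differential operator
$f(\partial_{1},\dots,\partial_{n})$, where
$\partial_{j}=\partial/\partial x_{j}$, and we put
\begin{align}
\langle f,g\rangle=(f^{\ast}g)(0)\qquad(f,g\in S).\label{inner}
\end{align}
This is an inner product for which distinct monomials are orthogonal.
The product rule $(fg)^{\ast}=g^{\ast}f^{\ast}$ and the chain rule give
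\begin{align}
\langle fg,h\rangle=\langle g,f^{\ast}h\rangle,\qquad
w(f^{\ast}g)=(wf)^{\ast}(wg)\label{rules}
\end{align}
for $f,g,h\in S$ and $w\in O(V)$.

\begin{Defi}\label{def-can}
We call a system $f_{1},\dots,f_{n}$ of basic invariants
{\bf canonical} if $f_{i}^{\ast}f_{j}=\delta_{ij}$ for all $i$ and $j$.
\end{Defi}

These systems arose in the work of Flatto \cite{Fla1,Fla2} and Flatto and
Wiener \cite{FW} on mean value problems, where their existence was proved.
The name is due to Iwasaki \cite{Iwa}. They were computed for the infinite
families in \cite{Iwa}, for $F_{4}$, $H_{3}$ and $H_{4}$ by Iwasaki, Kenma
and Matsumoto \cite{IKM}, and for $E_{6}$, $E_{7}$ and $E_{8}$ by
Talamini \cite{Tal}.

Nakashima and Tsujie \cite[Theorem 3.4]{NT} obtained a single formula for
all irreducible groups. Their proof has four ingredients: Steinberg's
description \cite{Ste2} of the harmonic polynomials, the multiplicity of
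$V$ in the regular representation, Flatto's existence theorem, and a
canonical system whose differentials are eigenvectors of a certain
operator. The simplest earlier proof known to us is that of Nakashima,
Terao and Tsujie \cite[Theorem 4.3]{NTT}, which covers unitary reflection
groups and removes the last two ingredients. It first builds an auxiliary
canonical system by means of a projection, an averaging argument, the
Jacobian and a commutation formula. It then compares the formula with that
system, using Steinberg's theorem and the regular representation.

In this article, we prove the theorem of Nakashima and Tsujie
(Theorem \ref{main}) with none of the four ingredients and with no
auxiliary system. Apart from Chevalley's theorem, we quote only the
textbook factorization of the Jacobian and of the antiinvariants
(Lemma \ref{jac}); the former is needed in \cite{NTT} as well.
We do not assume that $W$ is irreducible or that the roots span $V$.
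The proof occupies Sections \ref{sec-char} and \ref{sec-const}.
In Section \ref{sec-obs}, we deduce the refinements given in \cite{NT} for
the individual types, and treat the unitary case.

Let $\Delta$ be the product of linear forms defining the reflecting
hyperplanes, one for each hyperplane. It is an \emph{antiinvariant},
that is, $w\Delta=(\det w)\Delta$ for $w\in W$. Put
$$
\RB[\partial]\Delta=\{f^{\ast}\Delta\mid f\in S\},\qquad
\Omega_{W}=(\RB[\partial]\Delta\otimes V^{\ast})^{W}.
$$
The formula of \cite{NT} is a linear map $T:S\rightarrow S$, and our
proof rests on the identity
$$
\langle Tf,g\rangle=\sum_{j=1}^{n}
\bigl\langle(\partial_{j}g)^{\ast}\Delta,\,
(\partial_{j}f)^{\ast}\Delta\bigr\rangle .
$$
The right-hand side vanishes when $g$ is a product of two invariants of
positive degree, and it is positive definite on the span of a system of
basic invariants. The first property gives the differential equations,
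and the second gives the linear independence.

\section{Characterization by orthogonality}\label{sec-char}

Let $R_{+}=\{r\in R\mid r(0)=0\}$, and let $R_{+}^{2}$ be the span of the
products $ab$ with $a,b\in R_{+}$. Define
$$
\FC=\{f\in R_{+}\mid \langle f,g\rangle=0\ \text{ for all }g\in R_{+}^{2}\}.
$$
Throughout, $h_{1},\dots,h_{n}$ is an arbitrary system of basic invariants
and $U$ is its linear span. Since $R_{+}=U+R_{+}^{2}$, we have
$\dim R_{+}/R_{+}^{2}\leq n$.

\begin{Prop}\label{char}
Homogeneous polynomials $f_{1},\dots,f_{n}$ form a canonical system if and
only if they are orthonormal and lie in $\FC$. In this case they are a
basis for $\FC$.
\end{Prop}

\begin{proof}
Suppose that $f_{1},\dots,f_{n}\in\FC$ are orthonormal. The space $\FC$
injects into $R_{+}/R_{+}^{2}$, so they are a basis for $\FC$ and
$R_{+}=\FC\oplus R_{+}^{2}$. By induction on the degree they generate $R$,
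and they are algebraically independent because $R$ has transcendence
degree $n$. By \eqref{rules}, the polynomial $f_{i}^{\ast}f_{j}$ is
invariant and
\begin{align}
\langle r,f_{i}^{\ast}f_{j}\rangle=\langle f_{i}r,f_{j}\rangle
\qquad(r\in R_{+}).\label{test}
\end{align}
The right-hand side is zero. An invariant orthogonal to $R_{+}$ is
constant, so $f_{i}^{\ast}f_{j}=\langle f_{i},f_{j}\rangle=\delta_{ij}$.

Conversely, a canonical system is orthonormal, and the left-hand side of
\eqref{test} vanishes for it. Hence each $f_{j}$ is orthogonal to
$\sum_{i}f_{i}R_{+}=R_{+}^{2}$.
\end{proof}

\noindent{\it Remark.}
Proposition \ref{char} is a form of Flatto's conditions \cite{Fla2}; compare
\cite[Proposition 3.2 (1)]{NTT}. For the invariants of a semisimple Lie
algebra, the analogue of $\FC$ appears in Kostant \cite{Kos}.

\section{The construction}\label{sec-const}

Put $J=\det[\partial_{j}h_{i}]$. We quote the following standard facts
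from Humphreys \cite[Proposition 3.13]{Hum}.

\begin{Lem}\label{jac}
Every antiinvariant lies in $R\Delta$, and $J$ is a nonzero constant
multiple of $\Delta$.
\end{Lem}

(An antiinvariant vanishes on each reflecting hyperplane, and $J$ is a
nonzero antiinvariant whose degree $\sum_{i}(\deg h_{i}-1)$ is the number
of reflections.)

Let $\Omega=S\otimes V^{\ast}$ be the space of polynomial $1$-forms
$\sum_{j}g_{j}dx_{j}$, with the inner product
$\langle\sum_{j}f_{j}dx_{j},\sum_{j}g_{j}dx_{j}\rangle
=\sum_{j}\langle f_{j},g_{j}\rangle$.
The maps
$$
df=\sum_{j}(\partial_{j}f)\,dx_{j},\qquad
\varepsilon\Bigl(\sum_{j}g_{j}dx_{j}\Bigr)=\sum_{j}x_{j}g_{j}
$$
commute with $O(V)$, and they are adjoint to each other by \eqref{rules}.

\begin{Defi}[cf. \cite{NT}]
For $f\in S$, put $\psi(f)=f^{\ast}\Delta$ and $\phi(f)=\psi(\psi(f))$.
We let $\psi$ and $\phi$ act on $1$-forms coefficientwise, and define
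$$
Tf=\varepsilon(\phi(df))=\sum_{j=1}^{n}x_{j}\phi(\partial_{j}f).
$$
\end{Defi}

The map $\psi$ sends degree $k$ to degree $\deg\Delta-k$, and
$w\psi(f)=(\det w)\psi(wf)$ for $w\in W$. Hence $\phi$ and $T$ preserve
degrees and commute with $W$. By \eqref{rules},
\begin{align}
\langle\psi(f),g\rangle=\langle\Delta,fg\rangle
=\langle\psi(g),f\rangle.\label{sym}
\end{align}
Summing over coefficients, we see that the outer terms of \eqref{sym}
agree for $1$-forms too. Thus
\begin{align}
\langle Tf,g\rangle=\langle\psi(\psi(df)),dg\rangle
=\langle\psi(dg),\psi(df)\rangle\qquad(f,g\in S).\label{gram}
\end{align}
The kernel $K$ of $\psi$ on $S$ is an ideal, and
\begin{align}
R_{+}\subseteq K,\qquad J\notin K.\label{K}
\end{align}
Indeed, for $r\in R_{+}$ the antiinvariant $r^{\ast}\Delta$ has smaller
degree than $\Delta$, so it is zero by Lemma \ref{jac}. On the other hand,
$J$ is a nonzero constant multiple of $\Delta$, and
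$\Delta^{\ast}\Delta=\langle\Delta,\Delta\rangle>0$.

\begin{Prop}\label{key}
For each $W$-invariant $1$-form $\omega$, there is exactly one $h\in U$
such that $\psi(\omega)=\psi(dh)$.
\end{Prop}

\begin{proof}
Since $J\neq0$, we can write $\omega=\sum_{i}r_{i}dh_{i}$ with rational
functions $r_{i}$. Placing $\omega$ in the $i$-th position, we get
\begin{align}
dh_{1}\wedge\cdots\wedge\omega\wedge\cdots\wedge dh_{n}
=r_{i}J\,dx_{1}\wedge\cdots\wedge dx_{n}.\label{cramer}
\end{align}
The left-hand side is an invariant polynomial form, so $r_{i}J$ is an
antiinvariant polynomial, and $r_{i}\in R$ by Lemma \ref{jac}. Then
$r_{i}-r_{i}(0)\in K$ by \eqref{K}, and $h=\sum_{i}r_{i}(0)h_{i}$ satisfies
$\psi(\omega)=\psi(dh)$.

For uniqueness, let $h=\sum_{i}c_{i}h_{i}\in U$ satisfy $\psi(dh)=0$.
The coefficients of $dh$ lie in the ideal $K$, so \eqref{cramer} with
$\omega=dh$ gives $c_{i}J\in K$. Hence $c_{i}=0$ by \eqref{K}.
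\end{proof}

\begin{Them}[Nakashima and Tsujie]\label{main}
Let $h_{1},\dots,h_{n}$ be any system of basic invariants.
\begin{enumerate}
\item[$(1)$] The $1$-forms $\phi(dh_{1}),\dots,\phi(dh_{n})$ are a basis
for $\Omega_{W}$.
\item[$(2)$] The Gram--Schmidt orthonormalization of
$$
Th_{i}=\sum_{j=1}^{n}x_{j}\phi(\partial_{j}h_{i})\qquad(i=1,\dots,n)
$$
with respect to \eqref{inner} is a canonical system of basic invariants.
\end{enumerate}
\end{Them}

\begin{proof}
For $0\neq h\in U$, the identity \eqref{gram} and Proposition \ref{key} give
$$
\langle Th,h\rangle=\langle\psi(dh),\psi(dh)\rangle>0.
$$
Hence the polynomials $Th_{i}=\varepsilon(\phi(dh_{i}))$ are linearly
independent, and so are the forms $\phi(dh_{i})$.

(1) The forms $\phi(dh_{i})$ lie in $\Omega_{W}$, so it suffices to show
that $\dim\Omega_{W}\leq n$. Each $\omega\in\Omega_{W}$ equals $\psi(\eta)$
for some $\eta\in\Omega$, and
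$\langle\omega,\omega\rangle=\langle\psi(\omega),\eta\rangle$ by
\eqref{sym}. Thus $\psi$ is injective on $\Omega_{W}$. By
Proposition \ref{key}, it maps $\Omega_{W}$ into the $n$-dimensional space
$\psi(dU)$.

(2) For $a,b\in R_{+}$, the form $d(ab)=a\,db+b\,da$ has coefficients in
$K$ by \eqref{K}. Hence $\langle Th_{i},ab\rangle=0$ by \eqref{gram}, and
$Th_{i}\in\FC$. Each $Th_{i}$ is homogeneous, and the Gram--Schmidt process
preserves homogeneity because different degrees are orthogonal. It
therefore produces $n$ homogeneous orthonormal elements of $\FC$, and these
form a canonical system by Proposition \ref{char}.
\end{proof}

\noindent{\it Remark.}
The argument with \eqref{cramer} showing that $r_{i}\in R$ is
Solomon's \cite{Sol}. The fact that $J$ is not in the ideal $SR_{+}$ is
used in \cite[Lemma 2.2]{NTT} to treat the auxiliary system. The relation
$\langle\phi(f),g\rangle=\langle\psi(f),\psi(g)\rangle$ occurs in the proof
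of \cite[Proposition 3.2]{NT}, where it serves to diagonalize $\phi$; here
we use its positivity instead. Steinberg's theorem says that $K=SR_{+}$, and
we have needed only the easy inclusion, proved in \eqref{K}.

\section{Further observations}\label{sec-obs}

\subsection{Irreducible groups}

Suppose that $W$ is irreducible and $\deg h_{1}\leq\cdots\leq\deg h_{n}$.
Unless $W$ has type $D_{n}$ with $n$ even, the degrees are distinct
\cite[Sect. 3.7]{Hum}. Then $Th_{1},\dots,Th_{n}$ are already orthogonal
and need only be normalized, which is \cite[Theorem 4.1]{NT}.

Now let $W$ have type $D_{n}$ with $n=2\ell\geq4$, in the usual
coordinates. The only repeated degree is $\deg h_{\ell}=\deg h_{\ell+1}=n$.
We recover \cite[Theorem 4.3]{NT} as follows.

\begin{Cor}
Put $p=x_{1}\cdots x_{n}$, $a=\langle p,h_{\ell}\rangle$ and
$b=\langle p,h_{\ell+1}\rangle$. After normalization, the polynomials
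$$
Th_{1},\dots,Th_{\ell-1},\ T(bh_{\ell}-ah_{\ell+1}),\ p,\
Th_{\ell+2},\dots,Th_{n}
$$
form a canonical system.
\end{Cor}

\begin{proof}
Each sign change of a coordinate fixes
$\Delta=\prod_{i<j}(x_{i}^{2}-x_{j}^{2})$, and so commutes with $T$. Thus
$Tp$ has degree $n$ and is odd in every variable, whence $Tp=\lambda p$ for
some $\lambda\in\RB$. Since $p$ belongs to the standard system of basic
invariants, the proof of Theorem \ref{main} shows that $0\neq Tp\in\FC$.
Hence $p\in\FC$. As $R_{+}=U+R_{+}^{2}$, it follows that $p$ is not
orthogonal to $U$, so $(a,b)\neq(0,0)$. Therefore
$T(bh_{\ell}-ah_{\ell+1})$ is a nonzero element of $\FC$. The map $T$ is
symmetric by \eqref{gram}, so
$$
\langle T(bh_{\ell}-ah_{\ell+1}),p\rangle
=\lambda\langle bh_{\ell}-ah_{\ell+1},p\rangle=0.
$$
All other pairs have different degrees, and Proposition \ref{char} applies.
\end{proof}

\subsection{Unitary reflection groups}

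Let $W\subseteq U(V)$ be a finite unitary reflection group, acting on the
complex polynomial ring by $(wf)(v)=f(w^{-1}v)$. Following \cite{NTT}, put
$f^{\ast}=\overline{f}(\partial)$ and $\Delta=\prod_{H}L_{H}^{e_{H}-1}$.
Here $H$ runs over the reflecting hyperplanes, $L_{H}$ is a linear form
defining $H$, and $e_{H}$ is the order of the pointwise stabilizer of $H$.
Then \eqref{inner} is a Hermitian inner product, \eqref{rules} holds for
$w\in U(V)$, and Lemma \ref{jac} remains true as stated
(Steinberg \cite{Ste1}; see also \cite[Chap. 6]{OT}).

The map $\psi$ is now conjugate linear. Hence $\phi$ is linear, and it
commutes with $W$ because $(\det w)\overline{(\det w)}=1$. The identities
\eqref{sym} and \eqref{gram} hold exactly as written, and a conjugate linear
bijection preserves dimensions. The proofs in Sections \ref{sec-char} and
\ref{sec-const} therefore apply unchanged. This gives both the existence
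theorem and the formula of \cite[Theorems 1.2 and 4.3]{NTT}.

\begin{thebibliography}{99}

\bibitem{Che}
C. Chevalley, Invariants of finite groups generated by reflections,
Amer. J. Math. {\bf 77} (1955), 778--782.

\bibitem{Fla1}
L. Flatto, Basic sets of invariants for finite reflection groups,
Bull. Amer. Math. Soc. {\bf 74} (1968), 730--734.

\bibitem{Fla2}
L. Flatto, Invariants of finite reflection groups and mean value
problems II, Amer. J. Math. {\bf 92} (1970), 552--561.

\bibitem{FW}
L. Flatto and M. M. Wiener, Invariants of finite reflection groups and
mean value problems, Amer. J. Math. {\bf 91} (1969), 591--598.

\bibitem{Hum}
J. E. Humphreys, {\it Reflection Groups and Coxeter Groups},
Cambridge University Press, 1990.

\bibitem{Iwa}
K. Iwasaki, Basic invariants of finite reflection groups,
J. Algebra {\bf 195} (1997), 538--547.

\bibitem{IKM}
K. Iwasaki, A. Kenma and K. Matsumoto, Polynomial invariants and harmonic
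functions related to exceptional regular polytopes,
Experiment. Math. {\bf 11} (2002), 313--319.

\bibitem{Kos}
B. Kostant, Clifford algebra analogue of the Hopf--Koszul--Samelson
theorem, the $\rho$-decomposition
$C(\mathfrak{g})=\operatorname{End}V_{\rho}\otimes C(P)$, and the
$\mathfrak{g}$-module structure of $\bigwedge\mathfrak{g}$,
Adv. Math. {\bf 125} (1997), 275--350.

\bibitem{NTT}
N. Nakashima, H. Terao and S. Tsujie, Canonical systems of basic invariants
for unitary reflection groups, Canad. Math. Bull. {\bf 59} (2016),
617--623; arXiv:1310.0570.

\bibitem{NT}
N. Nakashima and S. Tsujie, A canonical system of basic invariants of a
finite reflection group, J. Algebra {\bf 406} (2014), 143--153;
arXiv:1211.6026.

\bibitem{OT}
P. Orlik and H. Terao, {\it Arrangements of Hyperplanes},
Springer, 1992.

\bibitem{Sol}
L. Solomon, Invariants of finite reflection groups,
Nagoya Math. J. {\bf 22} (1963), 57--64.

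\bibitem{Ste1}
R. Steinberg, Invariants of finite reflection groups,
Canad. J. Math. {\bf 12} (1960), 616--618.

\bibitem{Ste2}
R. Steinberg, Differential equations invariant under finite reflection
groups, Trans. Amer. Math. Soc. {\bf 112} (1964), 392--400.

\bibitem{Tal}
V. Talamini, Canonical bases of invariant polynomials for the irreducible
reflection groups of types $E_{6}$, $E_{7}$, and $E_{8}$,
arXiv:1808.01966.

\end{thebibliography}

\end{document}
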